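\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}[1]{\vert #1\vert}
\newcommand{\act}[2]{{}^{#1}#2}

\begin{document}

\title{Twisted rings, invariant forms, and the classification of a class of simple braces}
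\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite simple left braces whose multiplicative group is metabelian, those whose multiplicative group has abelian Sylow subgroups and, more generally, those in which the nilpotent residual of the multiplicative group has abelian Sylow subgroups. Each non-trivial one is, in a unique way, a commutative nilpotent ring twisted by a solvable brace, subject to four explicit conditions. We deduce that the isomorphism classes correspond bijectively to certain systems of invariant symmetric forms, taken up to a change of variables. As applications, we find simple left braces that are not asymmetric products, and we prove that, for each odd prime $p$, there are $p^{\frac{2}{27}n^3+O(n^{11/4})}$ simple left braces of order $2^pp^n$ with metabelian multiplicative group.
\end{abstract}

{\bf Keywords:} Left braces, simple braces, nilpotent rings, invariant forms, enumeration, Yang-Baxter equation.

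{\bf MSC:} 16T25, 20D10, 16N20, 13E10.

\section{Introduction}

The study of the set-theoretic solutions of the Yang-Baxter equation was proposed by Drinfeld \cite{Drinfeld}. The non-degenerate involutive ones can be treated by means of group theory \cite{ESS}, and Rump \cite{Rump} found the algebraic structure that governs them. A left brace is an abelian group $(B,+)$ with a second group operation $\circ$ such that
$$
a\circ(b+c)+a=a\circ b+a\circ c
$$
for all $a,b,c\in B$. By \cite{BCJ}, all the finite solutions of this kind can be constructed from the finite left braces. This makes the classification of the finite simple left braces one of the basic problems of the subject.

The first examples of composite order are due to Bachiller \cite{Bachiller}. They are matched products of a brace of prime order and a brace that Heged\H{u}s \cite{Hegedus} had attached to a quadratic form. Bachiller, Ced\'o, Jespers and Okni\'nski found further families in \cite{BCJO1,BCJO2}. In the second of these papers they showed that the multiplicative group can have arbitrarily large derived length, and that all the examples known at the time are asymmetric products in the sense of \cite{CCS}. Ced\'o, Jespers and Okni\'nski \cite{CJO2,CJO3} then proved that simple left braces are abundant even if the multiplicative group is required to be metabelian with abelian Sylow subgroups, and in \cite[Section 2]{CJO2} they singled out this case as one where decisive results might be expected. For a recent construction, see \cite{Damele2}. These works produce examples, but they do not say how far the examples are from being all. The classification theorems that we know of concern simple skew braces of certain orders $p^pq$ \cite{Byott}, or with cyclic multiplicative Sylow subgroups \cite{Damele1}, and no non-trivial simple left brace occurs in either case.

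In this article we solve the classification problem for the class $\cA$ of finite left braces $B$ such that the last term of the lower central series of $(B,\circ)$ has abelian Sylow subgroups. This class contains every finite left brace with metabelian multiplicative group, and every one with abelian multiplicative Sylow subgroups. So either of the two restrictions of \cite{CJO2} is enough by itself. It also contains the examples of \cite{Bachiller}, and the examples of arbitrarily large derived length of \cite[Section 5.1]{BCJO2}.

It is known that a left brace with abelian multiplicative group is the same thing as a commutative radical ring \cite{Rump}; see also \cite{CDS}. Our main observation is that a non-trivial simple left brace in $\cA$ still carries a canonical structure of commutative nilpotent ring $R$, although neither its multiplicative group nor its Sylow subgroups need be abelian. The product of the brace is recovered as
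$$
a\circ b=a+(1+a)\,\act{\varphi(a)}{b},
$$
where $\varphi$ is a map onto a solvable left brace $C$ that acts on $R$ by ring automorphisms. This resembles Dickson's way of twisting a field into a near-field. The triple $(R,C,\varphi)$ is a complete invariant of the brace, and we determine exactly which triples occur (Theorem \ref{classification}). We then construct all of them from finitely many equivariant symmetric multilinear forms with values in $C$ (Theorem \ref{forms}). Simplicity becomes a non-vanishing condition on the forms, and isomorphism becomes a change of variables. Thus the quadratic forms of the earlier constructions have to be replaced by forms of arbitrary degree, and within $\cA$ nothing else is needed.

The classification is precise enough to count these braces. For every odd prime $p$, the number of simple left braces of order $2^pp^n$ in $\cA$ is
$$
p^{\frac{2}{27}n^3+O(n^{11/4})},
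$$
and the same holds for those with metabelian multiplicative group (Theorem \ref{count}). The leading term is the one found by Higman and Sims \cite{Higman,Sims} for the number of \emph{all} groups of order $p^n$. It follows that the logarithm of the number of all simple left braces of order at most $N$ has order of magnitude $(\log N)^3$. Apart from this last estimate, we make no claim about simple left braces outside $\cA$.

The article is arranged as follows. Section 2 fixes the notation and studies the action of the multiplicative group on the Sylow subgroups. In Section 3 we define the twist of a ring, and we show that every perfect brace in $\cA$ is a twist. In Section 4 we decide which of these braces are simple, and in Section 5 we construct them from invariant forms. Section 6 contains the upper bound for their number. Finally, in Section 7 we identify the braces of \cite{Bachiller} in the classification, we give simple braces that are not asymmetric products, and we construct enough examples to match the upper bound.

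\section{Initial results about finite left braces}

Let $B$ be a left brace, and write $G=(B,\circ)$. The maps $\lambda_a(b)=a\circ b-a$ define an action of $G$ on $(B,+)$. Conversely, if $A$ is an abelian group, any map $\lambda:A\to\aut(A)$ with $\lambda_a\lambda_b=\lambda_{a+\lambda_a(b)}$ defines a left brace by $a\circ b=a+\lambda_a(b)$. For these and the other basic facts below, see \cite{Rump,CJO1} and \cite[Section 2]{Bachiller}.

\begin{definition}
A \emph{left ideal} of $B$ is a $\lambda$-invariant additive subgroup; it is then a subgroup of $G$. An \emph{ideal} is a left ideal that is normal in $G$ or, equivalently, a $\lambda$-invariant normal subgroup of $G$. The brace $B$ is \emph{simple} if it has exactly two ideals, and \emph{trivial} if its two operations coincide.
\end{definition}

If $I$ is a left ideal, then $x\circ I=x+I$ for all $x$. Hence
\begin{equation}\label{idealtest}
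I\text{ is an ideal}\iff \lambda_a(x)-x\in I\text{ for all }a\in I,\ x\in B.
\end{equation}
The socle $\soc(B)=\ker(\lambda)$ is an ideal, and $\lambda_b(a)=b\circ a\circ b^{-1}$ for $a\in\soc(B)$. The additive subgroup $B*B$ generated by the elements $\lambda_a(b)-b$ is also an ideal. The brace is \emph{perfect} if $B*B=B$, and \emph{solvable} if iterating $B\mapsto B*B$ leads to $0$ \cite[Section 2]{BCJO2}. A trivial simple left brace is $\Z/(p)$ for some prime $p$, and every other simple left brace is perfect.

From now on all braces are finite. Then $G$ is solvable \cite[Theorem 2.15]{ESS}. We write $B_p$ and $B_{p'}$ for the Sylow $p$-subgroup and the Hall $p'$-subgroup of $(B,+)$, and $a_p$ for the component of $a$ in $B_p$. Since $B_p$ and $B_{p'}$ are left ideals, they are also a Sylow subgroup and a Hall subgroup of $G$.

If a group $H$ acts on an abelian group $M$, then $M^H$ is the subgroup of fixed points and $[M,H]$ is the subgroup generated by the elements $h(x)-x$. The \emph{nilpotent residual} $\gamma_\infty(H)$ of a finite group $H$ is the last term of its lower central series. The group $H$ is \emph{$p$-nilpotent} if it has a normal Hall $p'$-subgroup, that is, if $\gamma_\infty(H)$ is a $p'$-group. We shall use the following standard facts; see \cite{Isaacs}.
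\begin{enumerate}[(G1)]
\item A transitive permutation group of $p$-power degree has no non-trivial normal $p'$-subgroup.
\item If a finite $p$-group $P$ acts on a finite abelian $p$-group $M\neq0$, then $[M,P]\neq M$.
\item If $H$ is a finite solvable group with $O_{p'}(H)=1$, then $O_p(H)$ contains its centralizer in $H$.
\item If a finite $p'$-group $K$ acts on a finite abelian $p$-group $M$, then $M=[M,K]\oplus M^K$.
\end{enumerate}

\begin{definition}
We denote by $\cA$ the class of finite left braces $B$ such that $\gamma_\infty(B,\circ)$ has abelian Sylow subgroups.
\end{definition}

Put $D=\gamma_\infty(G)$. As $D$ is normal in $G$, the group $D_p:=D\cap B_p$ is a Sylow $p$-subgroup of $D$. In general it is not an additive subgroup, and we denote by $L_p$ the additive subgroup that it generates. For a fixed prime $p$, the formula
$$
\rho_g(x):=g_p+\lambda_g(x)\qquad(g\in G,\ x\in B_p)
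$$
defines a transitive action of $G$ on $B_p$ by affine maps. It is the action by left multiplication on the cosets $x\circ B_{p'}=x+B_{p'}$.

\begin{lemma}\label{affine}
Let $B\in\cA$, let $p$ be a prime, and let $T=\rho(D_p)$.
\begin{enumerate}[(a)]
\item $T$ is an abelian normal subgroup of $\rho(G)$.
\item The permutation group induced by $G$ on the set of $T$-orbits is a $p$-group.
\item $L'_p:=L_p+[B_p,\lambda(D_p)]$ is a left ideal, and $\lambda(G)$ induces a $p$-group on $B_p/L'_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (G1), $O_{p'}(\rho(D))=1$. The group $T$ is an abelian Sylow $p$-subgroup of $\rho(D)$, so it contains and centralizes $O_p(\rho(D))$. By (G3), $T=O_p(\rho(D))$, which is normal in $\rho(G)$.

(b) The induced group is transitive of $p$-power degree. The image of $D$ in it is a normal $p'$-subgroup, hence trivial. So the induced group is nilpotent, and its Hall $p'$-subgroup is trivial, again by (G1).

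(c) Given $g\in G$ and $t\in D_p$, there is $t'\in D_p$ with $\rho_g\rho_t=\rho_{t'}\rho_g$. The linear parts give $\lambda_g\lambda_t=\lambda_{t'}\lambda_g$ on $B_p$, so $[B_p,\lambda(D_p)]$ is a left ideal. The values at $0$ give
$$
\lambda_g(t)=t'+\lambda_{t'}(g_p)-g_p\in L'_p.
$$
Thus $L'_p$ is a left ideal, and $\rho$ induces an affine action on $B_p/L'_p$. Each $T$-orbit lies in one coset of $L'_p$. By (b), $G$ induces a $p$-group of affine maps of $B_p/L'_p$, so their linear parts form a $p$-group too.
\end{proof}

The next consequence is the source of the ring structure.

\begin{corollary}\label{span}
If $B\in\cA$ is perfect, then $D_p$ generates $(B_p,+)$ for every prime $p$.
\end{corollary}
\begin{proof}
We have $[B_p,\lambda(G)]=B_p$, so $L'_p=B_p$ by Lemma \ref{affine}(c) and (G2). The subgroup $L_p$ is invariant under $\lambda(D_p)$, because $\lambda_t(t')=t\circ t'-t$. Therefore the $p$-group $D_p$ acts on $M=B_p/L_p$, and $[M,D_p]=M$. By (G2), $M=0$.
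\end{proof}

\begin{corollary}\label{solvable}
Let $B$ be a finite left brace such that $\lambda(G)$ induces a $p$-nilpotent group on $B_p$ for every prime $p$. Then $B$ is solvable.
\end{corollary}
\begin{proof}
The hypothesis passes to sub-braces, so it is enough to show that $B=0$ if $B$ is perfect. The group $\lambda(D)$ induces a $p'$-group on $B_p$, so $\lambda(D_p)$ acts trivially on $B_p$. Hence the two operations agree on $D_p$. It follows that $B\in\cA$ and $D_p=L_p$. If $B$ is perfect, Corollary \ref{span} gives $D=G$, and then $G$ is trivial because it is solvable.
\end{proof}

\section{Twists of commutative nilpotent rings}

Let $R$ be a finite commutative nilpotent ring. Its product is denoted by juxtaposition, and expressions such as $1+a$ are taken in the unital ring $\Z\oplus R$. The \emph{adjoint group} of $R$ is the abelian group $(R,\odot)$, where $a\odot b=a+b+ab$. We put $\ann(R)=\{a\in R: aR=0\}$. Nilpotency has the following two consequences.
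\begin{enumerate}[(N1)]
\item If $S$ is a subring with $S+R^2=R$, then $S=R$.
\item Every non-zero ideal of $R$ has non-zero intersection with $\ann(R)$.
\end{enumerate}

\begin{definition}
A \emph{twisting datum} $(R,C,\varphi)$ consists of a finite commutative nilpotent ring $R$, a left brace $C$ with an action $(c,x)\mapsto\act{c}{x}$ of $(C,\circ)$ on $R$ by ring automorphisms, and a surjective homomorphism $\varphi:(R,\odot)\to(C,+)$ such that
$$
\varphi(\act{c}{x})=\lambda_c(\varphi(x))\qquad(c\in C,\ x\in R).
$$
It is \emph{faithful} if the action is faithful. An \emph{isomorphism} from $(R,C,\varphi)$ to $(R',C',\varphi')$ consists of a ring isomorphism $f:R\to R'$ and a brace isomorphism $\alpha:C\to C'$ such that $f(\act{c}{x})=\act{\alpha(c)}{f(x)}$ and $\varphi'f=\alpha\varphi$.
\end{definition}

Given a twisting datum, we define
\begin{equation}\label{twist}
\lambda_a(x):=(1+a)\,\act{\varphi(a)}{x},\qquad a\circ b:=a+\lambda_a(b)=a\odot\act{\varphi(a)}{b},
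\end{equation}
for $a,b,x\in R$. Then $\varphi(a\circ b)=\varphi(a)+\lambda_{\varphi(a)}(\varphi(b))=\varphi(a)\circ\varphi(b)$, and so
$$
\lambda_a\lambda_b(x)=(1+a)\bigl(1+\act{\varphi(a)}{b}\bigr)\,\act{\varphi(a)\circ\varphi(b)}{x}=\lambda_{a\circ b}(x).
$$
Therefore $(R,+,\circ)$ is a left brace. We call it the \emph{twist} of $R$, and denote it by $B(R,C,\varphi)$. Note that $\varphi$ is a homomorphism from its multiplicative group onto $(C,\circ)$. The kernel is abelian, since $\circ$ and $\odot$ agree on it. In general $\varphi$ is not additive, and this is what allows a twist to be simple.

Without further conditions the construction says nothing, because every left brace is a twist of a ring with zero multiplication, with $\varphi=\id$. The conditions that we need are the following.
\begin{enumerate}
\item[(T1)] For every prime $p$, the group induced by $(C,\circ)$ on $R_p$ is $p$-nilpotent.
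\item[(T2)] $R=R^2+[R,C]$.
\end{enumerate}
Since $\varphi$ maps $R_p$ equivariantly onto $C_p$, condition (T1) and Corollary \ref{solvable} imply that $C$ is a solvable brace.

\begin{lemma}\label{recover}
Let $(R,C,\varphi)$ satisfy (T1) and (T2), and let $B=B(R,C,\varphi)$.
\begin{enumerate}[(a)]
\item For $t\in D_p$ and $x\in R_p$, we have $\act{\varphi(t)}{x}=x$ and $tx=\lambda_t(x)-x$.
\item $B\in\cA$, and $D_p$ generates $(R_p,+)$.
\item $B$ is perfect.
\item The left ideals of $B$ are the $C$-invariant ideals of the ring $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The element $\varphi(t)$ is a $p$-element of $\gamma_\infty(C,\circ)$, so it acts trivially on $R_p$ by (T1). Now use (\ref{twist}).

(b) By (a), the operations $\circ$ and $\odot$ agree on $D_p$. So $D_p$ is abelian, and $B\in\cA$. Moreover $L_p$ is a subring, since $tt'=t\circ t'-t-t'$ for $t,t'\in D_p$. By (a) and Lemma \ref{affine}(c), $L_p+R_p^2=L_p'+R_p^2$ is a left ideal, and $\lambda(G)$ induces a $p$-group on $M=R_p/(L_p+R_p^2)$. Note that
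\begin{equation}\label{modsquare}
\lambda_a(x)\equiv\act{\varphi(a)}{x}\pmod{R^2}.
\end{equation}
So (T2) gives $[M,\lambda(G)]=M$. Hence $M=0$ by (G2), and $L_p=R_p$ by (N1).

(c) By (a) and (b), $R^2\subseteq B*B$. Then $B*B=B$ by (\ref{modsquare}) and (T2).

(d) A left ideal $I$ is the sum of its Sylow subgroups, so it is an ideal of $R$ by (a) and (b). Then $\act{\varphi(a)}{x}=(1+a)^{-1}\lambda_a(x)\in I$ for all $x\in I$ and $a\in R$. The converse is clear from (\ref{twist}).
\end{proof}

We now show that every perfect brace in $\cA$ is obtained in this way, and only once.

\begin{theorem}\label{perfect}
Every perfect left brace in $\cA$ is equal to $B(R,C,\varphi)$ for some faithful twisting datum that satisfies (T1) and (T2). Two such data define isomorphic left braces if and only if they are isomorphic.
\end{theorem}
\begin{proof}
Let $B\in\cA$ be perfect, and fix a prime $p$. We linearize the action $\rho$. On the abelian group $\widehat B=\Z e\oplus B_p$, define an action of $G$ by
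$$
\widehat g(ke+x):=ke+kg_p+\lambda_g(x).
$$
Then $\widehat g(e+x)=e+\rho_g(x)$, so $\widehat g$ depends only on $\rho_g$. Let $E$ be the ring of endomorphisms of $\widehat B$ spanned over $\Z$ by the maps $\widehat t$, for $t\in D_p$. By Lemma \ref{affine}(a), $E$ is commutative, and conjugation by any $\widehat g$ permutes the maps $\widehat t$.

Consider the additive map $E\to\widehat B$, $u\mapsto u(e)$. It is surjective by Corollary \ref{span}, because $\widehat t(e)=e+t$. It is also injective: if $u(e)=0$, then $u(v(e))=v(u(e))=0$ for all $v\in E$, so $u=0$. We use this bijection to make $\widehat B$ into a commutative ring with identity $e$. In this ring, multiplication by $u(e)$ is the map $u$. In particular, multiplication by $t\in D_p$ is $\widehat t-\id$, which maps $\widehat B$ into $B_p$. As $D_p$ generates $(B_p,+)$, we see that $B_p$ is an ideal of $\widehat B$, and that $B_pM=[M,\lambda(D_p)]$ for every ideal $M$ of $\widehat B$ contained in $B_p$. By (G2), $B_p$ is a nilpotent ring. We call it $R_p$.

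Conjugation by $\widehat g$ is an automorphism of $E$. Let $\sigma_g$ be the corresponding ring automorphism of $\widehat B$. It permutes the elements $e+t$, so it preserves $R_p$. The map $g\mapsto\sigma_g$ is a homomorphism, and it is trivial on $D_p$. For $x=u(e)\in R_p$ we have
$$
\lambda_g(x)=\widehat g\,u(e)=(\widehat g\,u\,\widehat g^{-1})(e+g_p)=\sigma_g(x)\,(e+g_p).
$$

Now let $R$ be the direct sum of the rings $R_p$, so that $(R,+)=(B,+)$. We have obtained a homomorphism $\sigma:G\to\aut(R)$ such that
$$
\lambda_a(x)=(1+a)\sigma_a(x),\qquad\text{that is,}\qquad a\circ b=a\odot\sigma_a(b).
$$
The second equality shows that $B^\flat=(B,\odot,\circ)$ is a left brace with lambda map $\sigma$. Let $C=B^\flat/\soc(B^\flat)$, and let $\varphi$ be the projection. The rule $\act{\varphi(a)}{x}:=\sigma_a(x)$ defines a faithful action, $(R,C,\varphi)$ is a twisting datum, and $B=B(R,C,\varphi)$. Condition (T1) holds because $\sigma(D_p)$ acts trivially on $R_p$. Condition (T2) follows from (\ref{modsquare}), since $B$ is perfect.

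Clearly isomorphic data define isomorphic braces. Conversely, take two faithful data that satisfy (T1) and (T2), and an isomorphism $f:B(R,C,\varphi)\to B(R',C',\varphi')$. It maps the subgroup $D_p$ of the first brace onto that of the second. By Lemma \ref{recover}(a) and (b), $f$ is a ring isomorphism. Then (\ref{twist}) gives
$$
f\bigl(\act{\varphi(a)}{x}\bigr)=\act{\varphi'(f(a))}{f(x)}\qquad(a,x\in R).
$$
As both actions are faithful, $\alpha(\varphi(a)):=\varphi'(f(a))$ is a well-defined bijection $C\to C'$. It preserves both operations, because $f$ preserves $\odot$ and $\circ$. So $(f,\alpha)$ is an isomorphism of data.
\end{proof}

\section{Classification of the simple braces in $\cA$}

Let $(R,C,\varphi)$ satisfy (T1) and (T2), and let $I$ be a $C$-invariant ideal of $R$. For $a\in I$ we have $\lambda_a(x)\equiv\act{\varphi(a)}{x}\pmod I$. Hence, by (\ref{idealtest}) and Lemma \ref{recover}(d), the ideals of $B(R,C,\varphi)$ are the $C$-invariant ideals $I$ of $R$ such that
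\begin{equation}\label{ideals}
[R,\varphi(I)]\subseteq I.
\end{equation}
In that case $\varphi(I)$ is a $\lambda$-invariant normal subgroup of $(C,\circ)$, so it is an ideal of $C$. In the other direction, for an ideal $J$ of $C$, we denote by $R(J)$ the ideal of the ring $R$ generated by $[R,J]$. It is $C$-invariant, because $J$ is normal in $(C,\circ)$. This suggests two more conditions.

\begin{definition}
A twisting datum $(R,C,\varphi)$ with $R\neq0$ is \emph{simple} if it satisfies (T1), (T2) and the following:
\begin{enumerate}
\item[(T3)] $\varphi$ is injective on $\ann(R)$.
\item[(T4)] $\varphi(R(J))\not\subseteq J$ for every ideal $J$ of $C$ other than $0$ and $C$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{classification}
If $(R,C,\varphi)$ is a simple twisting datum, then $B(R,C,\varphi)$ is a non-trivial simple left brace in $\cA$.

Conversely, every non-trivial simple left brace in $\cA$ is isomorphic to $B(R,C,\varphi)$ for a simple twisting datum, and this datum is unique up to isomorphism.
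\end{theorem}
\begin{proof}
Let the datum be simple, and let $B=B(R,C,\varphi)$. By Lemma \ref{recover}, $B$ belongs to $\cA$ and is perfect, so it is not trivial. Let $I\neq0$ be an ideal of $B$, and put $J=\varphi(I)$. By (N2) and (T3), $J\neq0$. By (\ref{ideals}), $R(J)\subseteq I$, so $\varphi(R(J))\subseteq J$. Hence $J=C$ by (T4). Then $[R,C]\subseteq I$, and $I=R$ by (T2) and (N1). Thus $B$ is simple.

Next we check that a simple datum is faithful. Let $J_0$ be the kernel of the action. As $\varphi$ is equivariant and surjective, $J_0\subseteq\soc(C)$. A normal subgroup contained in the socle is an ideal, so $J_0$ is an ideal of $C$. We have $J_0\neq C$ by (T2), because $R\neq R^2$. Since $R(J_0)=0$, condition (T4) gives $J_0=0$. The uniqueness statement now follows from Theorem \ref{perfect}.

Finally, let $B\in\cA$ be simple and non-trivial. By Theorem \ref{perfect}, $B=B(R,C,\varphi)$ for a faithful datum that satisfies (T1) and (T2). In particular $C\neq0$. The operations $+$ and $\odot$ agree on $\ann(R)$, so $\ann(R)\cap\ker(\varphi)$ is a $C$-invariant ideal of $R$. It satisfies (\ref{ideals}) and it is different from $R$, so it is zero. This is (T3). Suppose that $J$ is an ideal of $C$ with $\varphi(R(J))\subseteq J$. Then $I=R(J)$ satisfies (\ref{ideals}), so it is $0$ or $R$. In the first case $J=0$ by faithfulness, and in the second case $J\supseteq\varphi(R)=C$. This is (T4).
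\end{proof}

The two restrictions considered in \cite{CJO2} can be read off from the datum.

\begin{corollary}\label{subclasses}
Let $(R,C,\varphi)$ be a simple twisting datum, and let $G$ be the multiplicative group of $B=B(R,C,\varphi)$.
\begin{enumerate}[(a)]
\item $G$ is metabelian if and only if $(C,\circ)$ is abelian, that is, if and only if $C$ is itself the brace of a commutative nilpotent ring.
\item $G$ has abelian Sylow subgroups if and only if $C_p$ acts trivially on $R_p$ for every prime $p$.
\item If $G$ has both properties, then $C$ is a trivial brace.
\end{enumerate}
\end{corollary}
\begin{proof}
On $R_p$ we have $\rho_a(x)=a_p\odot\act{\varphi(a)}{x}$, and $\rho_t(x)=t\odot x$ for $t\in D_p$. Hence $\rho_a\rho_t\rho_a^{-1}(x)=\act{\varphi(a)}{t}\odot x$. So, if $a$ centralizes $D_p$ in $G$, then $\varphi(a)$ fixes $D_p$ pointwise, and it acts trivially on $R_p$ by Lemma \ref{recover}(b).

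If $G'$ is abelian, it centralizes every $D_p$, so $\varphi(G')$ is trivial by faithfulness. Conversely, if $(C,\circ)$ is abelian, then $G'$ lies in the abelian group $\ker(\varphi)$. This proves (a). If $(B_p,\circ)$ is abelian, it centralizes $D_p$, so $C_p=\varphi(B_p)$ acts trivially on $R_p$. Conversely, in that case $(B_p,\circ)=(R_p,\odot)$. This proves (b).

In case (c), each $C_q$ is an ideal of $C$, so by (\ref{idealtest}) it acts trivially on $C_p$ for $p\neq q$. By (b), $C_p$ also acts trivially on $C_p=\varphi(R_p)$.
\end{proof}

\section{Construction of the simple braces from invariant forms}

Theorem \ref{classification} leaves the task of finding the rings $R$ and the maps $\varphi$. Condition (T3) means that $\ker(\varphi)$ contains no non-zero ideal of $R$. So, if we write $R$ as a quotient of a ring of power series, the relations are determined by $\varphi$. This is the principle of Macaulay's inverse systems \cite{Macaulay}, except that $\varphi$ is multiplicative instead of linear. To make it linear we use the integral logarithm of Oliver and Taylor (see \cite{Oliver}), in an equivariant form that we prove below.

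Fix a finite left brace $C\neq0$, and put $\Gamma=(C,\circ)$. For a prime $p$, let $\Gamma_{(p)}$ be the largest $p$-nilpotent quotient of $\Gamma$, and let $\Z_p$ be the ring of $p$-adic integers. Let $V$ be a finitely generated projective $\Z_p[\Gamma_{(p)}]$-module. We write $S^kV$ for its symmetric powers over $\Z_p$, and we put
$$
\Lambda=\prod_{k\geq0}S^kV,\qquad \m_k=\prod_{j\geq k}S^jV,\qquad \m=\m_1.
$$
Thus $\Lambda$ is a ring of formal power series over $\Z_p$, on which $\Gamma$ acts.

The map $V\to S^pV/pS^pV$, $v\mapsto v^p$, is linear and equivariant. Since $V$ is projective, it lifts to an equivariant linear map $V\to S^pV$. We fix one such lift for each $V$, and extend it by substitution to an equivariant endomorphism $\psi$ of $\Lambda$. Then $\psi(a)\equiv a^p\pmod{p\Lambda}$, so $u^p/\psi(u)\in1+p\m$ for $u\in1+\m$. The formal logarithm maps $1+p^j\m$ into $p^j\m$ for $j\geq1$. Hence we can define
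$$
\ell:1+\m\to\m,\qquad \ell(u)=\frac1p\log\bigl(u^p/\psi(u)\bigr).
$$
For a normal subgroup $J$ of $\Gamma$, let $\fa_J$ be the ideal of $\Lambda$ generated by $[V,J]$.

\begin{lemma}\label{log}
The map $\ell$ is an equivariant isomorphism from the multiplicative group $1+\m$ onto the additive group $\m$. Moreover,
$$
\ell(1+\m_k)=\m_k,\qquad \ell(1+p^{j+1}\m)\subseteq p^j\m,\qquad \ell(1+\fa_J)=\fa_J.
$$
\end{lemma}
\begin{proof}
It is clear that $\ell$ is an equivariant homomorphism, and that the inclusion in the middle holds. If $a\in\m_k$, then $(1+a)^p\equiv1+pa$ and $\psi(1+a)\equiv1$ modulo $\m_{k+1}$, so $\ell(1+a)\equiv a\pmod{\m_{k+1}}$. By successive approximation, $\ell$ maps $1+\m_k$ bijectively onto $\m_k$ for every $k\geq1$.

The module $\overline V=V/[V,J]$ is projective over the group ring of the quotient of $\Gamma_{(p)}$ by the image of $J$. So it is free over $\Z_p$, and $\Lambda/\fa_J$ is the ring of power series on $\overline V$. As $J$ acts trivially on this ring and $\psi$ is equivariant, we get $\psi([V,J])\subseteq\fa_J$. So $\psi$ induces an endomorphism of $\Lambda/\fa_J$. It defines a map $\overline\ell$, which is bijective by the previous paragraph. The projection $\Lambda\to\Lambda/\fa_J$ intertwines $\ell$ and $\overline\ell$. Therefore $\ell(u)\in\fa_J$ if and only if $u\in1+\fa_J$.
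\end{proof}

\begin{definition}
A \emph{system of forms} over $C$ consists, for each prime $p$ dividing $\ord C$, of
\begin{enumerate}[(i)]
\item a finitely generated projective $\Z_p[\Gamma_{(p)}]$-module $V_p$ with $[V_p,\Gamma]=V_p$;
\item $\Gamma$-equivariant symmetric multilinear maps $F_{p,k}:V_p^{\,k}\to C_p$, for $k\geq1$, almost all zero, whose values generate $(C_p,+)$.
\end{enumerate}
Here $\Gamma$ acts on $C_p$ by $\lambda$. The system is \emph{irreducible} if, for every ideal $J$ of $C$ other than $0$ and $C$, there exist $p$, $k$, $c\in J$ and $v_1,\dots,v_k\in V_p$ such that
\begin{equation}\label{irreducible}
F_{p,k}(\act{c}{v_1}-v_1,v_2,\dots,v_k)\notin J.
\end{equation}
\end{definition}

Note that no equation links different forms or different primes.

We attach a twisting datum to a system of forms. Fix $p$, and take $\Lambda$, $\m$ and $\ell$ for $V=V_p$. The forms $F_{p,k}$ are linear maps on the modules $S^kV_p$, and their sum is a surjective equivariant linear map $F_p:\m\to C_p$. Put
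$$
\chi_p:=F_p\,\ell:1+\m\to C_p.
$$
If $I,I'\subseteq\m$ are ideals of $\Lambda$, then $1+I+I'=(1+I)(1+I')$. So there is a largest ideal $I_p\subseteq\m$ of $\Lambda$ with $\chi_p(1+I_p)=0$. It is $\Gamma$-invariant and, by Lemma \ref{log}, it contains $\m_k$ and $p^k\m$ for large $k$. Thus $R_p:=\m/I_p$ is a finite commutative nilpotent ring. We put $R=\bigoplus_pR_p$, and we define $\varphi$ on each $R_p$ by $\varphi(a+I_p)=\chi_p(1+a)$. Then $(R,C,\varphi)$ is a twisting datum. We call its twist the \emph{brace of the system}.

The natural map $V_p\to R_p/R_p^2$ is surjective. We say that the system is \emph{minimal} if this map is a projective cover for every $p$, that is, if no proper submodule of $V_p$ maps onto $R_p/R_p^2$. This only excludes superfluous variables. Two systems, over $C$ and $C'$, are \emph{equivalent} if there exist a brace isomorphism $\alpha:C\to C'$ and, for each $p$, an isomorphism of $\Z_p$-algebras $\theta_p:\Lambda\to\Lambda'$ between the corresponding rings of power series, such that
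$$
\theta_p(\m)=\m',\qquad \theta_p(\act{c}{a})=\act{\alpha(c)}{\theta_p(a)},\qquad \chi'_p\theta_p=\alpha\chi_p.
$$

\begin{theorem}\label{forms}
The brace of a system of forms belongs to $\cA$, and it is simple if and only if the system is irreducible.

This construction gives a bijection between the equivalence classes of minimal irreducible systems of forms and the isomorphism classes of non-trivial simple left braces in $\cA$.
\end{theorem}
\begin{proof}
Let $(R,C,\varphi)$ be the datum of a system. It satisfies (T1), because $\Gamma$ acts on $R_p$ through $\Gamma_{(p)}$. It satisfies (T2), because $R_p/R_p^2$ is a quotient of $V_p=[V_p,\Gamma]$. It satisfies (T3), because $\ann(R_p)\cap\ker(\varphi)$ is an ideal of $R_p$, which is zero by the maximality of $I_p$. For an ideal $J$ of $C$, the ideal $R(J)\cap R_p$ is the image of $\fa_J$. By Lemma \ref{log}, its image under $\varphi$ is $F_p(\fa_J)$, which is generated by the elements that appear in (\ref{irreducible}). So (T4) is equivalent to irreducibility.

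By Lemma \ref{recover}, the brace $B$ of the system lies in $\cA$, and by Theorem \ref{classification} it is simple if the system is irreducible. For the converse we must specify that $C$ is taken to act faithfully on $R$; a part of $C$ that acts trivially has no effect on (\ref{twist}), and can be factored out. With this convention, the last paragraph of the proof of Theorem \ref{classification} shows that (T4) holds when $B$ is simple. The convention plays no role in the rest of the proof, since irreducible systems give faithful data.

Now let $(R,C,\varphi)$ be any simple datum. By (T3), $\ord R$ and $\ord C$ have the same prime divisors. By (T1), $R_p$ is a module over $\Z_p[\Gamma_{(p)}]$. This ring is semiperfect, so $R_p/R_p^2$ has a projective cover $V_p$. By (T2), $[V_p,\Gamma]$ maps onto $R_p/R_p^2$, hence $[V_p,\Gamma]=V_p$. Lift the cover to an equivariant linear map $V_p\to R_p$. As $R_p$ is nilpotent, it extends to an equivariant ring homomorphism $\pi:\m\to R_p$ that vanishes on some $\m_k$. By (N1), $\pi$ is surjective. Put
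$$
\chi_p(1+a):=\varphi(\pi(a)),\qquad F_p:=\chi_p\,\ell^{-1}.
$$
The map $F_p$ is additive, equivariant and surjective, and it vanishes on $\m_k$. It is $\Z_p$-linear, because $C_p$ is a finite $p$-group. So its homogeneous components, for all $p$, are a system of forms. Clearly $\ker(\pi)\subseteq I_p$. On the other hand, $\pi(I_p)$ is an ideal of $R_p$ contained in $\ker(\varphi)$, so it is zero by (N2) and (T3). Thus the datum of this system is isomorphic to $(R,C,\varphi)$, and the system is minimal and irreducible. By Theorem \ref{classification}, we obtain all the non-trivial simple braces in $\cA$.

Equivalent systems have isomorphic data, hence isomorphic braces. Conversely, suppose that two minimal irreducible systems have isomorphic braces. By Theorem \ref{classification}, there is an isomorphism $(f,\alpha)$ between their data. Identify $C$ with $C'$ by $\alpha$, fix $p$, and let $\pi:\m\to R_p$ and $\pi':\m'\to R'_p$ be the projections. As $V_p$ is projective, the restriction of $f\pi$ to $V_p$ lifts through $\pi'$ to an equivariant linear map $V_p\to\m'$. By substitution we get an equivariant homomorphism $\theta_p:\Lambda\to\Lambda'$ with $\pi'\theta_p=f\pi$ on $\m$. The image of its linear part $V_p\to V'_p$ maps onto $R'_p/(R'_p)^2$, so this linear part is surjective, by minimality. By symmetry $V_p$ and $V'_p$ have the same rank over $\Z_p$. So the linear part is bijective, and $\theta_p$ is an isomorphism with $\theta_p(\m)=\m'$. Finally, for $a\in\m$,
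$$
\chi'_p(\theta_p(1+a))=\varphi'(f\pi(a))=\alpha\varphi(\pi(a))=\alpha\chi_p(1+a).
$$
Hence the systems are equivalent.
\end{proof}

\begin{remark}
The ``only if'' in the first sentence of Theorem \ref{forms} refers to systems in which $C$ acts faithfully on $R$, as explained in the proof. The other assertions hold without this restriction.
\end{remark}

\begin{remark}
By Corollary \ref{subclasses}(a), the simple braces with metabelian multiplicative group correspond to the systems in which $C$ is a commutative nilpotent ring. By Corollary \ref{subclasses}(b), the same proof classifies those with abelian multiplicative Sylow subgroups if we replace $\Gamma_{(p)}$ by the largest quotient of $\Gamma$ of order prime to $p$. Then every module that is free of finite rank over $\Z_p$ is projective. In particular, for the class proposed in \cite{CJO2} the parameters are a finite abelian group $C$ and, for each $p$, a $\Z_p$-lattice on which $C_{p'}$ acts without non-zero fixed vectors, with finitely many invariant symmetric forms taking values in $C_p$.
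\end{remark}

\section{An upper bound for the number of simple braces}

The number of commutative rings of order $p^n$ is $p^{\frac{2}{27}n^3+O(n^{8/3})}$, by a theorem of Poonen \cite{Poonen}. This is not enough for our purpose, because we must also choose a group of automorphisms of the ring, which may need a number of generators proportional to $n$. We show that the two choices together cost no more than the ring alone. As in the method of Sims \cite{Sims}, we first fix the behaviour of a small number of well chosen elements.

We need some linear algebra. Let $K$ be a finite $p'$-group. For a finite abelian $p$-group $U$ on which $K$ acts, let $\chi_U$ be the sum of the Brauer characters of its composition factors. It is an ordinary character of $K$, of degree $\log_p\ord U$. For simple modules, $\log_p\ord{\Hom_K(U,W)}=\langle\chi_U,\chi_W\rangle$. Using composition series, we get in general
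\begin{equation}\label{hom}
\begin{aligned}
\log_p\ord{\Hom_K(U,W)}&\leq\langle\chi_U,\chi_W\rangle,\\
\log_p\ord{\Hom_K(U\otimes X,W)}&\leq\langle\chi_U\chi_X,\chi_W\rangle.
\end{aligned}
\end{equation}
If $U$ has composition factors $U_1,U_2,\dots$, then the symmetric square $S^2U$ has a filtration whose factors are quotients of the modules $U_i\otimes U_j$, for $i\leq j$. Each $U_i$ has dimension at most $\ord K$. So, if $\ord U,\ord W\leq p^n$,
\begin{equation}\label{sym}
\log_p\ord{\Hom_K(S^2U,W)}\leq\tfrac12\langle\chi_U^2,\chi_W\rangle+\ord K\,n^2.
\end{equation}

\begin{lemma}\label{characters}
Let $\chi$ and $\omega$ be characters of a finite group, of degrees $u$ and $w$, and assume that $\chi$ has no trivial constituent. Then, for every $z\geq0$,
$$
\tfrac12\langle\chi^2,\omega\rangle+z\langle\chi,\omega\rangle\leq w\max\{u^2/2,\ zu\}.
$$
\end{lemma}
\begin{proof}
We may assume that $\omega$ is irreducible. The left-hand side is at most $u^2/2+zu$, which is enough if $w\geq2$. If $w=1$, write $\chi=t\omega+\eta$ with $t=\langle\chi,\omega\rangle$. Then $\chi^2=\eta^2+t\omega(\chi+\eta)$, and $\langle\omega(\chi+\eta),\omega\rangle=\langle\chi+\eta,1\rangle=0$. So the left-hand side is at most $\frac12(u-t)^2+zt$. This is a convex function of $t\in[0,u]$, with values $u^2/2$ and $zu$ at the endpoints.
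\end{proof}

\begin{theorem}\label{upper}
Fix a prime $p$ and a positive integer $m$ not divisible by $p$. Up to isomorphism, the number of simple left braces of order $mp^n$ in $\cA$ is at most $p^{\frac{2}{27}n^3+O(n^{11/4})}$.
\end{theorem}
\begin{proof}
The implied constants may depend on $p$ and $m$. We assume that $n\geq2$, and we often use that an abelian group of order $p^n$ has at most $p^{n^2}$ endomorphisms.

\smallskip
\emph{Step 1: reduction to rings with automorphisms.} Let $B=B(R,C,\varphi)$ be given by a simple datum, with $\ord R=mp^n$. Put $A=R_p$. The group $H$ induced on $A$ by $C$ has a normal Hall $p'$-subgroup $K$, which is the image of $B_{p'}$. So $\ord K\leq m$. Let $P$ be the image of $B_p$, so that $H=KP$. By (T2) and (G2), $A=A^2+[A,K]$. So $[A,K]$ generates the ring $A$.

The orbits of $\rho(D_p)$ are the cosets of $D_p$ in $(A,\odot)$, and $\rho(B_{p'})=K$. By Lemma \ref{affine}(b), $K$ fixes each of these cosets. Applying (G4) to $(A,\odot)$, we get $A=D_p\odot A^K$. Since $D_p$ has trivial image in $H$, it follows that $\ord P\leq\ord{A^K}$.

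Let $P_0$ be the centralizer of $K$ in $P$. Its index in $P$ is at most $m!$. So, given $(A,K,P_0)$, there are at most $p^{O(n^2)}$ possibilities for $H$. The number of possible rings $R_{p'}$ is bounded. The brace $B$ is determined by $R$ and by the subgroup $\{(a,\varphi(a)):a\in R\}$ of
$$
(R,\odot)\rtimes\bigl(H\times\aut(R_{p'})\bigr).
$$
This group has order $p^{O(n)}$, so it has at most $p^{O(n^2)}$ subgroups. There are also at most $p^{O(n^2)}$ choices for the group $(A,+)$ together with $K\leq\aut(A,+)$, and we fix them.

Choose $g_1,\dots,g_s\in P_0$ such that the subgroups $P_i=\langle g_1,\dots,g_i\rangle$, for $1\leq i\leq s$, have order $p^i$ and form a central series ending in $P_0$. It remains to count the \emph{configurations}, by which we mean the ring products on $(A,+)$ together with the sequences $g_1,\dots,g_s$ that arise in this way. We shall only use the following properties: the ring is commutative and generated by $[A,K]$; the elements of $K$ and the $g_i$ are ring automorphisms; the $g_i$ commute with $K$ and define a central series as above; and $p^s\leq\ord{A^K}$.

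\smallskip
\emph{Step 2: the record of a configuration.} Fix generators $a_1,\dots,a_n$ of $(A,+)$, and put $k=\lceil\sqrt n\,\rceil$ and $h=n^{3/4}$. Divide each of the sequences $(a_i)$ and $(g_i)$ into at most $k$ consecutive blocks, all of length $k$ except possibly the last one. A \emph{cell} is either the array of products $aa'$, where $a$ and $a'$ run over two blocks of the first sequence (possibly equal), or the array of elements $g(a)-a$, where $a$ runs over a block of the first sequence and $g$ over a block of the second. There are at most $2k^2$ cells, each with at most $k^2$ entries.

Start with $A_0=0$. If $A_0$ and the entries of some cell generate a $K$-submodule $A_1$ with $\ord{A_1:A_0}>p^h$, we select that cell, replace $A_0$ by $A_1$, and repeat. The process stops after at most $n/h$ steps. Call $a_i$ or $g_i$ \emph{marked} if it belongs to a block of a selected cell. There are $O(kn/h)=O(n^{3/4})$ marked elements. The \emph{record} of the configuration consists of the following information.
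\begin{enumerate}[(1)]
\item The number $s$, the positions of the selected cells, and the final submodule $A_0$.
\item For each marked $a$, the map $x\mapsto ax$ and the elements $g_1(a),\dots,g_s(a)$.
\item For each marked $g$, the map $g$ itself and, for every $i$, an expression of $g^{-1}g_i\,g\,g_i^{-1}$ as a word $g_1^{e_1}\cdots g_{i-1}^{e_{i-1}}$ with $0\leq e_j<p$.
\item The entries of all the cells modulo $A_0$.
\end{enumerate}
There are at most $p^{O(n^2)}$ possibilities for (1), and at most $p^{O(n^2)}$ for each marked element in (2) and (3). The entries of one cell generate a subgroup of $A/A_0$ of order at most $p^h$. There are at most $p^{nh}$ such subgroups, and then at most $p^{hk^2}$ choices for the entries. So (4) has at most $p^{2k^2h(n+k^2)}$ possibilities. In total, there are at most $p^{O(n^{11/4})}$ records.

\smallskip
\emph{Step 3: the configurations with a given record.} By (G4), write
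$$
A/A_0=U\oplus X,\qquad A_0=W\oplus Y,
$$
where $K$ acts trivially on $X$ and $Y$, and $U$ and $W$ have no trivial composition factor. Let $p^u,p^x,p^w,p^y$ be the orders of $U,X,W,Y$. Then $u+x+w+y=n$ and $s\leq x+y$.

As a $K$-module, $A_0$ is generated by elements $aa'$ and $g(a)-a$, with $a$, $a'$ and $g$ marked. Let $\mu_b$ denote multiplication by $b$. Then $\mu_{aa'}=\mu_a\mu_{a'}$, and $\mu_{g(b)}=g\mu_bg^{-1}$ for every ring automorphism $g$. So the record determines the product on $A_0\times A$. By (4), it also determines the product modulo $A_0$. Hence two products with this record differ by a symmetric $K$-equivariant biadditive map $A/A_0\times A/A_0\to A_0$. Moreover, a product is determined by its restriction to $[A,K]\times A$, because $[A,K]$ generates the ring. So the number of products is at most
$$
\ord{\Hom_K(S^2U,W\oplus Y)}\cdot\ord{\Hom_K(U\otimes X,W\oplus Y)}.
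$$

Now fix the product and $g_1,\dots,g_{i-1}$. For marked $a$, $a'$ and $g$, the elements
$$
g_i(aa')=g_i(a)g_i(a'),\qquad g_i(g(a))=g\,(g^{-1}g_i\,g\,g_i^{-1})(g_i(a))
$$
are determined by (2) and (3). As $g_i$ commutes with $K$, it is determined on $A_0$. By (4), it is also determined modulo $A_0$. So two candidates for $g_i$ differ by a $K$-homomorphism $A/A_0\to A_0$. Being a ring automorphism, $g_i$ is determined by its restriction to $[A,K]$. This leaves at most $\ord{\Hom_K(U,W)}$ choices for each $g_i$.

By (\ref{hom}) and (\ref{sym}), the number of configurations with the given record is at most $p^{\Phi+O(n^2)}$, where
$$
\Phi=\tfrac12u^2y+\tfrac12\langle\chi_U^2,\chi_W\rangle+(2x+y)\langle\chi_U,\chi_W\rangle.
$$
By Lemma \ref{characters}, $\Phi$ is bounded by the larger of the numbers
$$
\tfrac12u^2(w+y)\qquad\text{and}\qquad y\bigl(\tfrac12u^2+uw\bigr)+2uwx.
$$
The second one is at most $\frac12(u+w)^2(x+y)$. Since $\xi^2\eta\leq\frac{4}{27}n^3$ for non-negative $\xi,\eta$ with $\xi+\eta\leq n$, we conclude that $\Phi\leq\frac{2}{27}n^3$.
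\end{proof}

\section{Concrete examples}

The simplest rings with non-zero product come from quadratic maps. Let $q:M\to Z$ be a quadratic map between finite vector spaces over a prime field, with polar map $b(v,v')=q(v+v')-q(v)-q(v')$. We denote by $N(q)$ the ring $M\times Z$ with product $(v,s)(v',s')=(0,b(v,v'))$. The map
$$
\varphi_q(v,s):=s-q(v)
$$
is a homomorphism from the adjoint group of $N(q)$ onto $Z$. If $b$ is non-degenerate and its values span $Z$, then $\ann(N(q))=N(q)^2=\{0\}\times Z$, and $\varphi_q$ is injective on this ideal.

\subsection{The braces of Bachiller}

The braces of \cite[Theorem 6.3]{Bachiller} depend on primes $p_2\mid p_1-1$, a non-degenerate quadratic form $Q$ on $\F_{p_2}^n$, linear maps $f$ and $c$, a vector $z$, and an element $\gamma$ of order $p_2$ in $(\Z/(p_1))^*$. Take $R=\Z/(p_1)\times N(Q)$, with zero product on the first factor. Let $C$ be the brace on $\Z/(p_1)\times\Z/(p_2)$ with $\lambda_{(a,j)}(a',j')=(\gamma^ja',j')$, and put
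$$
\act{(1,0)}{(a,v,s)}=(a,c(v),s+zv^t),\qquad \act{(0,1)}{(a,v,s)}=(\gamma a,f(v),s),
$$
and $\varphi(a,v,s)=(a,s-Q(v))$. Then (\ref{twist}) gives the lambda maps of that theorem. Conditions (T1), (T3) and (T4) always hold here. Condition (T2) becomes $\im(c-\id)+\im(f-\id)=\F_{p_2}^n$, which is Bachiller's criterion for simplicity.

\subsection{Simple braces that are not asymmetric products}

An asymmetric product of two left braces $T$ and $S$ contains $S$ as a left ideal, and $T$ as a normal complement of $S$ in the multiplicative group, and it satisfies $\lambda_t(s)=s$ for $t\in T$ and $s\in S$; see \cite[Section 3]{BCJO2}. We show that this construction does not reach all the simple braces, even in the class of \cite{CJO2}.

\begin{proposition}
For any two different primes $p$ and $q$, there is a non-trivial simple left brace of order $p^aq^b$, for some $a$ and $b$, that is not an asymmetric product of two non-zero left braces. Its multiplicative group can be taken to be metabelian with abelian Sylow subgroups.
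\end{proposition}
\begin{proof}
Let $\F_{p^r}$ be a field that contains a root of unity $\zeta$ of order $q^2$. Let $\overline R$ be the maximal ideal of
$$
\F_{p^r}[x_i,y_i:i\in\Z/(r)]\,/\,(x_i^{p+1},y_i^{p+1}:i\in\Z/(r)).
$$
Let $\tau$ be the ring automorphism that raises scalars to the $p$-th power and sends $x_i,y_i$ to $x_{i+1},y_{i+1}$. Let $R_p$ be the ring of fixed points of $\tau$ in $\overline R$. By Galois descent, $\overline R=\F_{p^r}\otimes R_p$. The automorphism $x_i\mapsto\zeta^{p^i}x_i$, $y_i\mapsto\zeta^{-p^i}y_i$ commutes with $\tau$, so it defines an action of $\Z/(q^2)$ on $R_p$. The element $w=\prod_ix_iy_i$ lies in $R_p$ and is fixed by this action. The following properties can be checked in $\overline R$.
\begin{enumerate}[(i)]
\item No non-zero element of $\Z/(q^2)$ fixes a non-zero vector of $R_p/R_p^2$.
\item $\ann(R_p)=\F_pw^p\neq0$, and $a^{p^2}=0$ for all $a\in R_p$.
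\item The product of two elements of $R_p\setminus R_p^2$ is not zero.
\end{enumerate}
By (ii), $(R_p,\odot)$ has exponent $p^2$, the element $w$ has order $p^2$ in this group, and its $p$-th power there is $w^p$. So there is a homomorphism $\varphi_p:(R_p,\odot)\to\Z/(p^2)$ with $\varphi_p(w)=1$. After averaging over $\Z/(q^2)$, we may assume that it is invariant. It is injective on $\ann(R_p)$.

Define $R_q$ and $\varphi_q$ by exchanging the two primes. Let $R=R_p\times R_q$ and $\varphi=\varphi_p\times\varphi_q$. Let $C$ be the trivial brace $\Z/(p^2)\times\Z/(q^2)$, where each factor acts as above on the ring of the other prime, and trivially on the ring of its own prime. Conditions (T1), (T2) and (T3) are clear. By (i), if a subgroup $J$ of $C$ has order divisible by $q$, then $R(J)\supseteq R_p$ and $\varphi(R(J))\supseteq C_p$. The same holds with $p$ and $q$ exchanged, and (T4) follows. So $B=B(R,C,\varphi)$ is simple, and Corollary \ref{subclasses} describes its multiplicative group.

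Suppose that $B$ is an asymmetric product of $T$ and $S$. Then $(B_p,\circ)=(R_p,\odot)$ is the direct product of $T_p=T\cap B_p$ and $S_p=S\cap B_p$. Moreover $S_p$ is an ideal of $R_p$, and $ts=\lambda_t(s)-s=0$ for $t\in T_p$ and $s\in S_p$. So $R_p=T_p+S_p$. By (iii), one of $T_p$ and $S_p$ is contained in $R_p^2$. If $T_p\subseteq R_p^2$, then $S_p=R_p$ by (N1). If $S_p\subseteq R_p^2$, then $T_p$ generates the ring $R_p$, so $S_p\subseteq\ann(R_p)$. In this case $S_p=0$, because $\ann(R_p)$ has order $p$ and consists of $p$-th powers, so it is not a direct factor of $(R_p,\odot)$. The same argument applies to $q$. Therefore the normal subgroup $T$ is one of the left ideals $0$, $B_p$, $B_q$, $B$. As $B$ is simple, $T=0$ or $S=0$.
\end{proof}

\subsection{Many examples of order $2^pp^n$}

Let $p$ be an odd prime, and let $n$ be large. Put
$$
r=\lceil\sqrt n\,\rceil+1,\qquad e=\lfloor(n-2r-1)/3\rfloor,\qquad d=n-2r-1-e.
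$$
We use three quadratic maps.
\begin{enumerate}[(1)]
\item Let $M_0$ be the space of vectors of even weight in $\F_2^p$, and let $q_0:M_0\to\F_2$ be half the weight, modulo $2$. Its polar form is the dot product, which is non-degenerate on $M_0$ because $p$ is odd. The cyclic shift $\tau$ preserves $q_0$, has order $p$, and fixes no non-zero vector of $M_0$.
\item Let $M_1=\F_p^r\times\F_p^r$, and let $q_1(x,y)$ be the dot product of $x$ and $y$.
\item Let $M_2=\F_p^d$ and $W=\F_p^e$. Let $q_2:M_2\to W$ be \emph{any} quadratic map whose polar map is non-degenerate and has values spanning $W$.
\end{enumerate}
Since $e\leq r(r-1)/2$, we can fix an injective linear map $w\mapsto A_w$ from $W$ to the alternating $r\times r$ matrices over $\F_p$. Put
$$
R=N(q_0)\times N(q_1)\times N(q_2),\qquad \varphi=\varphi_{q_0}\times\varphi_{q_1}\times\varphi_{q_2},
$$
and let $C$ be the trivial brace $\F_2\times\F_p\times W$. An element $(\varepsilon,j,w)\in C$ acts on $M_0$ as $\tau^j$, on $M_1$ by $(x,y)\mapsto(-1)^\varepsilon(x,y+A_wx)$, and on $M_2$ as $(-1)^\varepsilon$. These actions preserve the quadratic maps. We extend them to $R$ by acting trivially on the second component of each $N(q_i)$. Then $(R,C,\varphi)$ is a twisting datum with $\ord R=2^pp^n$.

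Condition (T1) holds because $C$ is abelian. Condition (T2) holds because $[M_i,C]=M_i$ for each $i$. Condition (T3) follows from the description of $\ann(N(q_i))$. To check (T4), let $J\neq0$ be a subgroup of $C$ with $\varphi(R(J))\subseteq J$. There are three cases.
\begin{enumerate}[(a)]
\item If $J$ has even order, it contains $(1,0,0)$. Then $R(J)\supseteq R_p$, so $J\supseteq C_p$ and $J=C$.
\item If $J$ contains some $(0,j,w)$ with $j\neq0$, then $R(J)\supseteq N(q_0)$. So $(1,0,0)\in J$, and we are in case (a).
\item If $J$ contains some $(0,0,w)$ with $w\neq0$, then $R(J)$ meets $N(q_1)$ non-trivially, so it contains $\ann(N(q_1))$. Hence $(0,1,0)\in J$, and we are in case (b).
\end{enumerate}
Thus the datum is simple for every choice of $q_2$. By Corollary \ref{subclasses}(a), the multiplicative group of its twist is metabelian.

\begin{theorem}\label{count}
Let $p$ be an odd prime. Up to isomorphism, the number of simple left braces of order $2^pp^n$ with metabelian multiplicative group is
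$$
p^{\frac{2}{27}n^3+O(n^{11/4})}\qquad(n\to\infty).
$$
The same estimate holds for the number of simple left braces of this order in $\cA$.
\end{theorem}
\begin{proof}
Theorem \ref{upper} gives the upper bound. For the lower bound, note that the polar map of $q_2$ is given by $e$ symmetric $d\times d$ matrices. Let the first one be the identity matrix. For $2\leq i\leq e$, let the diagonal of the $i$-th one be the $i$-th vector of the canonical basis, and choose the entries above the diagonal freely. These matrices are linearly independent and the first one is invertible, so $q_2$ has the required properties. We obtain $p^{(e-1)d(d-1)/2}$ different products on the additive group $R_p=\F_p^n$, and each isomorphism class of rings contains at most $p^{n^2}$ of them. By Theorem \ref{classification}, non-isomorphic rings give non-isomorphic braces. Finally,
$$
\tfrac12(e-1)d(d-1)-n^2=\tfrac{2}{27}n^3+O(n^{5/2}),
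$$
which proves the lower bound.
\end{proof}

\begin{corollary}
There are constants $c_1,c_2>0$ such that, for all large $N$, the number of isomorphism classes of simple left braces of order at most $N$ lies between $N^{c_1(\log N)^2}$ and $N^{c_2(\log N)^2}$.
\end{corollary}
\begin{proof}
For the lower bound, apply Theorem \ref{count} with $p=3$ and the largest $n$ such that $8\cdot3^n\leq N$. For the upper bound, there are at most $N^2$ abelian groups $A$ of order at most $N$. A brace structure on $A$ is determined by the subgroup $\{(a,\lambda_a):a\in A\}$ of $A\rtimes\aut(A)$. This subgroup can be generated by at most $\log_2N$ elements, and $A\rtimes\aut(A)$ has order at most $N^{1+\log_2N}$.
\end{proof}

We do not know whether Theorem \ref{upper} remains true without the restriction to $\cA$.

\end{document}
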